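\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs,natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{algorithm}{Algorithm}

\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cost}{cost}

\title{A Short Proof of the Core Guarantees in\\Semi-Centroid Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In semi-centroid clustering with the dual metric loss, an agent pays its distance to its cluster's center in one metric, plus its distance to the farthest member of its cluster in another. \citet{CSY} prove that the $3$-core is always nonempty, and that a clustering in the $(3+2\sqrt3)$-core can be found in polynomial time.

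We give a short, self-contained proof of both results. The idea is to let clusters overlap: we widen greedily chosen clusters and let every agent take its favorite. Starting from $\alpha$-approximately most cohesive clusters, this reaches the $(2\alpha+1)$-core. Exhaustive search gives $\alpha=1$ and sorting gives $\alpha=2$, so the polynomial-time factor also drops, from about $6.46$ to $5$. An optional refinement lowers it to $2+\sqrt2\approx3.41$.
\end{abstract}

\section{Introduction}

When the points being clustered are people, a clustering has to answer to every large group among them. If $n$ agents are divided into $k$ clusters, any $n/k$ of them can claim a cluster of their own. A clustering is in the \emph{$\beta$-core} if no such group can use its claim to reduce the loss of all its members by a factor of more than $\beta$.

What an agent loses depends on the application. In \emph{centroid} clustering it is the distance to the assigned center \citep{CFLM}. In \emph{non-centroid} clustering it is determined by the other members of the cluster, for instance by the farthest one \citep{CMS}. \citet{CSY} add these two losses, allowing each its own metric. The sum is harder to handle than either part. To keep centroid losses low, an agent must be allowed to join a cluster that was formed without it, but its arrival raises the non-centroid losses of those already there.

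Their main result is that the core can nevertheless be approximated within a constant. The proof governs moves between clusters by an admission test, a surrogate for the loss after a move, and a separate bound for agents who stay. We show that this bookkeeping can be dropped.

\subsection{Our Results}

\begin{table}[htb]
\centering
\begin{tabular}{lccc}
\toprule
& \citet{CSY} & Section~\ref{sec:main} & Section~\ref{sec:sharper}\\
\midrule
Core, existence & $3$ & $3$ & \\
Core, polynomial time & $3+2\sqrt3$ & $5$ & $2+\sqrt2$\\
Most cohesive cluster, polynomial time & $4$ & $2$ & \\
\bottomrule
\end{tabular}
\caption{Approximation factors for the dual metric loss.}\label{tab:results}
\end{table}

We reprove both parts of the main result of \citet[Theorems 2 and 3]{CSY}, the second with a better constant (Table~\ref{tab:results}). The whole proof is in Section~\ref{sec:main} and invokes no earlier result. It rests on two observations.

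First, \emph{overlapping clusters suffice}. Removing members from a cluster never hurts those who remain, so a cover of the agents becomes a partition at no cost when each agent picks its favorite set. We can therefore work with true losses in a fixed family of sets, and the losses of two agents in one set are compared by the triangle inequality. This replaces the switching rule of \citet{CSY} and the four lemmas that control it (their Lemmas 2--5).

Second, \emph{a cohesive cluster can be found by guessing its center and one member, and then sorting}. This replaces their reduction to non-centroid clustering through a family of auxiliary metrics (their Lemma 6), and it saves a factor of two.

\subsection{Related Work}

\citet{CFLM} introduce the core for centroid clustering and show that Greedy Capture approximates it within $1+\sqrt2$. \citet{CDOa} raise the lower bound for that problem from $2$ to $2.1508$, and \citet{CDOb} show that the factor $2$ is attainable when every agent's location is a feasible center. For the non-centroid maximum-distance loss, \citet{CMS} obtain the factor $2$, and \citet{BDKP} prove a lower bound of $2^{1/5}$.

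The only earlier proof we know for the dual metric loss is that of \citet{CSY}, and we keep its outline. From it we take the plan of extracting most cohesive clusters, a notion due to \citet{CMS}, and then admitting outsiders who do bounded harm. We also examine the same two members of a coalition, the first captured and the worst off, a device that goes back to \citet{CFLM}. Our widening step is akin to the enlargement of balls in the single-metric Semi-Ball-Growing algorithm of \citet{CSY} and in the Vitali covering lemma. Our sorting subroutine extends the smallest-ball rule of \citet{CMS} from balls around agents to balls around agent--center pairs.

\section{Preliminaries}

\subsection{Clustering Model}

We use the model of \citet{CSY}. There is a set $\N$ of $n$ agents, a finite nonempty set $\M$ of centers,\footnote{The existence result needs finiteness only so that most cohesive clusters exist, which the original proof also requires.} and a positive integer $k$. A \emph{cluster} is a pair $(C,x)$ with $C\subseteq\N$ and $x\in\M$. A \emph{clustering} $\X$ consists of $k$ clusters whose member sets partition $\N$. Centers may repeat and member sets may be empty, so it is enough to produce at most $k$ clusters.

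\subsection{Loss Functions}

Let $d^m$ be a pseudometric on $\N$, and let $d^c$ be an unrelated pseudometric on $\N\cup\M$, of which we use only the agent--center distances. The \emph{dual metric loss} of $i\in C$ and the \emph{cost} of a nonempty cluster are
\[
\ell_i(C,x)=d^c(i,x)+\max_{h\in C}d^m(i,h),
\qquad
\cost(C,x)=\max_{i\in C}\ell_i(C,x).
\]
We write $\ell_i(\X)$ for the loss of $i$ in its own cluster of $\X$.

\subsection{Proportional Fairness Guarantees}

\begin{definition}[The Core]
A clustering $\X$ is in the \emph{$\beta$-core} if, for every $S\subseteq\N$ with $|S|\ge n/k$ and every $y\in\M$, some $i\in S$ has $\ell_i(\X)\le\beta\,\ell_i(S,y)$.
\end{definition}

\section{The Core}

\subsection{Dual Metric Loss}\label{sec:main}

We prove the following two theorems with one algorithm.

\begin{theorem}\label{thm:exist}
Every instance with the dual metric loss has a clustering in the $3$-core.
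\end{theorem}

\begin{theorem}\label{thm:poly}
There is a polynomial-time algorithm for the dual metric loss whose output is in the $5$-core, and hence in the $(3+2\sqrt3)$-core.
\end{theorem}

The algorithm starts from large clusters of nearly minimum cost.

\begin{definition}[$\alpha$-MCC]
Let $U\subseteq\N$ be nonempty and let $\alpha\ge1$. A \emph{candidate in $U$} is a cluster $(S,y)$ with $S\subseteq U$ and $|S|\ge q_U:=\min\{|U|,\lceil n/k\rceil\}$. A candidate $(C,x)$ is an \emph{$\alpha$-approximate most cohesive cluster ($\alpha$-MCC) of $U$} if $\cost(C,x)\le\alpha\cost(S,y)$ for every candidate $(S,y)$ in $U$.
\end{definition}

\begin{algorithm}[Capture, Widen, Choose]\label{alg:main}
The parameters are $\alpha\ge1$ and a margin $\eps>0$.
\begin{enumerate}
\item \emph{Capture.} Start with $U=\N$. For $t=1,2,\dots$, until $U$ is empty, take an $\alpha$-MCC $(C_t,x_t)$ of $U$ and delete $C_t$ from $U$.
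\item \emph{Widen.} Let $B_t$ consist of all agents of $\N$ within $d^m$-distance $\eps\cdot\cost(C_t,x_t)$ of some member of $C_t$.
\item \emph{Choose.} Among the indices $t$ with $i\in B_t$, each agent $i$ picks one minimizing $\ell_i(B_t,x_t)$. The agents who pick $t$, with center $x_t$, form the $t$-th cluster of the output $\X$.
\end{enumerate}
\end{algorithm}

Every $C_t$ is nonempty and all but the last have at least $n/k$ members, so there are at most $k$ of them. Every agent has an index to pick, because $C_t\subseteq B_t$. Thus $\X$ is a clustering.

\begin{lemma}\label{lem:core}
The output of Algorithm~\ref{alg:main} is in the $\beta$-core for $\beta=1+\max\{1/\eps,\ \alpha(1+2\eps)\}$. In particular, for $\eps=1/2$ it is in the $(2\alpha+1)$-core.
\end{lemma}

\begin{proof}
An agent's final cluster is a subset of the set it picked, and passing to a subset cannot raise its loss. Since it picked the best set containing it,
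\begin{equation}\label{eq:choose}
\ell_h(\X)\le\ell_h(B_t,x_t)\qquad\text{for every $t$ and every $h\in B_t$.}
\end{equation}

Fix $(S,y)$ with $|S|\ge n/k$. Let $(C,x)$ be the first captured cluster that meets $S$, let $r$ be its cost, and let $B$ be its widening. Take any $i\in S\cap C$, and take $j\in S$ maximizing $\ell_j(S,y)$. Then
\begin{equation}\label{eq:facts}
\ell_i(B,x)\le(1+\eps)r
\qquad\text{and}\qquad
r\le\alpha\,\ell_j(S,y).
\end{equation}
The first bound holds because $\ell_i(C,x)\le r$ and every member of $B$ is within $\eps r$ of a member of $C$. The second holds because $(S,y)$ was a candidate when $(C,x)$ was captured.

\emph{Case 1: $\ell_i(S,y)\ge\eps r$.} By \eqref{eq:choose} and \eqref{eq:facts}, $\ell_i(\X)\le(1+\eps)r\le(1+1/\eps)\,\ell_i(S,y)$.

\emph{Case 2: $\ell_i(S,y)<\eps r$.} Then both $d^m(i,j)$ and $d^c(i,y)$ are less than $\eps r$. In particular, $j\in B$. The triangle inequality gives
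\begin{align*}
d^c(j,x)&\le d^c(j,y)+d^c(i,y)+d^c(i,x),\\
\max_{h\in B}d^m(j,h)&\le d^m(j,i)+\max_{h\in B}d^m(i,h).
\end{align*}
Adding these, and using \eqref{eq:choose} and $d^c(j,y)+d^m(j,i)\le\ell_j(S,y)$, we get
\begin{equation}\label{eq:triangle}
\ell_j(\X)\le\ell_j(B,x)\le\ell_j(S,y)+d^c(i,y)+\ell_i(B,x).
\end{equation}
By \eqref{eq:facts}, the last two terms sum to at most $(1+2\eps)r\le\alpha(1+2\eps)\,\ell_j(S,y)$. Hence $\ell_j(\X)\le\beta\,\ell_j(S,y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
A candidate of minimum cost is a $1$-MCC. Apply Lemma~\ref{lem:core} with $\alpha=1$ and $\eps=1/2$.
\end{proof}

For Theorem~\ref{thm:poly}, it remains to carry out the capture step efficiently.

\begin{lemma}\label{lem:mcc}
A $2$-MCC of any nonempty $U\subseteq\N$ can be found in polynomial time.
\end{lemma}

\begin{proof}
For each pair $(p,x)\in U\times\M$, give every $i\in U$ the \emph{score} $d^c(i,x)+d^m(i,p)$. Let $C$ consist of the $q_U$ agents of lowest score, and let $\rho$ be the highest score in $C$. Return $(C,x)$ for a pair with the smallest $\rho$.

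For all $i,h\in C$,
\begin{equation}\label{eq:score}
d^c(i,x)+d^m(i,h)\le d^c(i,x)+d^m(i,p)+d^m(h,p)\le\rho+d^m(h,p)\le2\rho,
\end{equation}
so $\cost(C,x)\le2\rho$. Now take any candidate $(S,y)$ and any $p'\in S$. For the pair $(p',y)$, each $i\in S$ has score at most $\ell_i(S,y)$. Since $|S|\ge q_U$, it follows that $\rho\le\cost(S,y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Run Algorithm~\ref{alg:main} with $\eps=1/2$ and the subroutine of Lemma~\ref{lem:mcc}. This takes at most $k$ calls to the subroutine and $O(kn^2)$ further operations. By Lemma~\ref{lem:core} the output is in the $5$-core, and $5<3+2\sqrt3$.
\end{proof}

\paragraph{Other margins:} Lemma~\ref{lem:core} also gives the general tradeoff of \citet[Lemma 1]{CSY}. Choosing $\eps$ so that $1/\eps=\alpha(1+2\eps)$ yields $\beta=1+\frac12\big(\alpha+\sqrt{\alpha(\alpha+8)}\big)$, which is their factor for every $\alpha\ge1$.

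\subsection{A Sharper Efficient Bound}\label{sec:sharper}

This subsection is not needed for the theorems above. The subroutine loses only the term $d^m(h,p)$ in \eqref{eq:score}, and its quality matters only in Case 2, where the coalition is tightly packed in $d^m$. We can exploit this by guessing one more number.

\begin{theorem}\label{thm:sharper}
There is a polynomial-time algorithm for the dual metric loss whose output is in the $(2+\sqrt2)$-core.
\end{theorem}

\begin{proof}
Modify the subroutine of Lemma~\ref{lem:mcc} to range over triples $(p,x,w)$ with $w\in\{d^m(h,p):h\in U\}$. For each triple, form $C$ and $\rho$ using only the agents of $U$ within $d^m$-distance $w$ of $p$, and skip the triple if there are fewer than $q_U$ of them. Return $(C,x)$ for a triple minimizing $\rho+w$.

By \eqref{eq:score}, $\cost(C,x)\le\rho+w$. Given a candidate $(S,y)$ and any $i\in S$, the triple $(i,y,\max_{h\in S}d^m(i,h))$ admits all of $S$, each member with score at most $\cost(S,y)$. Therefore
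\begin{equation}\label{eq:additive}
\cost(C,x)\le\cost(S,y)+\max_{h\in S}d^m(i,h)=\cost(S,y)+\ell_i(S,y)-d^c(i,y).
\end{equation}
In particular, $(C,x)$ is still a $2$-MCC.

Run Algorithm~\ref{alg:main} with this subroutine and $\eps=\sqrt2-1$, and follow the proof of Lemma~\ref{lem:core}. Case 1 gives the factor $1+1/\eps=2+\sqrt2$. In Case 2, \eqref{eq:additive} gives $r\le\ell_j(S,y)+\eps r-d^c(i,y)$. Since $1+\eps=(1+\sqrt2)(1-\eps)$, the last two terms of \eqref{eq:triangle} sum to at most
\[
d^c(i,y)+(1+\eps)r\le(1+\sqrt2)\big(d^c(i,y)+(1-\eps)r\big)\le(1+\sqrt2)\,\ell_j(S,y).
\]
Hence $\ell_j(\X)\le(2+\sqrt2)\,\ell_j(S,y)$.
\end{proof}

\section{Discussion}

Lemma~\ref{lem:mcc} has a use beyond the core. \citet{CSY}, following \citet{CMS}, show that the capture step alone gives an $\alpha$-approximation to the weaker criterion of fully justified representation. Our subroutine therefore lowers their polynomial-time factor for that criterion from $4$ to $2$.

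We have not improved the existential factor $3$. Setting $d^m=0$ recovers centroid clustering, so by the lower bound of \citet{CDOa} the best possible factor lies between $2.1508$ and $3$. We leave open both its value and whether the factor $3$ can be reached in polynomial time.

\end{document}
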